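# The Number of Predicate Logics of Linear Kripke Frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intermediate predicate logics of linear Kripke frames are counted. It is proved in ZFC that scattered frames of cardinality $\aleph_1$ determine $2^{\aleph_0}$ pairwise incomparable logics, with constant as well as with expanding domains, whereas countable frames determine only countably many. It is also proved that every countable partial order embeds into the axiomatizable constant domain logics of linear frames.

## 1. Introduction

Linear orders are the simplest Kripke frames for intuitionistic logic. All infinite ones have the same propositional logic, Dummett's $\mathbf{LC}$ [8]. The predicate logic of the class of all linear frames was axiomatized by Corsi [7] for expanding domains. For constant domains it is first-order Gödel logic over $[0,1]$, axiomatized by Horn [10]. Individual infinite frames, however, can have different predicate logics, and one would like to know how many of these there are and how they are related.

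For countable frames and constant domains much is known. Beckmann and Preining [5] showed that the resulting logics are exactly the Gödel logics of closed subsets of $[0,1]$. Beckmann, Goldstern and Preining [4] proved that there are only countably many of them. Baaz, Preining and Zach [2] determined those which are axiomatizable, that is, recursively enumerable (r.e.). They form a chain, consisting of the finite-valued logics and two infinite-valued ones. Minari, Takano and Ono [14] had already shown that the logic of an uncountable regular ordinal is not that of a countable ordinal. To our knowledge, it has remained open whether the countability theorem extends to arbitrary linear frames, and whether it holds for expanding domains.

We answer both questions. With either kind of domain, countable frames determine $\aleph_0$ logics, and frames of cardinality $\aleph_1$ already determine $2^{\aleph_0}$ (Theorem 6.5). The axiomatizable constant domain logics of arbitrary linear frames are also far from forming a chain: they contain a copy of every countable partial order (Corollary 5.4). Both proofs use formulas which compare the sides of different gaps of a frame. Refuting such a formula amounts to finding a graph homomorphism.

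## 2. Syntax and semantics

Our language is countable and has infinitely many predicate letters of each arity $n\ge0$. It has the logical symbols $\bot,\land,\lor,\to,\forall,\exists$, and no equality or function symbols. We write $\neg A$ for $A\to\bot$.

**Definition 2.1.** A *frame* is a nonempty linear order $W$, whose elements are called *worlds*. A *model* on $W$ consists of nonempty domains $D_w$, with $D_w\subseteq D_v$ for $w\le v$, and a relation $w\Vdash P(\bar d)$, for $\bar d$ in $D_w$, which persists as $w$ increases. No world forces $\bot$. The clauses for $\land,\lor,\exists$ are the classical ones at each world, and

1. $w\Vdash A\to B$ iff every $v\ge w$ which forces $A$ forces $B$;
2. $w\Vdash\forall x\,A(x)$ iff $v\Vdash A(d)$ for all $v\ge w$ and $d\in D_v$.

A model *refutes* a sentence if some world does not force it. The logic $\mathbf L(W)$ consists of the sentences refuted in no model on $W$. The logic $\mathbf L^c(W)$ consists of those refuted in no model on $W$ with *constant domain*, i.e., with all $D_w$ equal.

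Let $\widehat W$ be the set of initial segments of $W$, including $\emptyset$ and $W$, ordered by inclusion. In a model with constant domain $D$, the *value* of a sentence $A$ with parameters is $|A|=\{w:w\nVdash A\}\in\widehat W$. We have

$$
\begin{gathered}
|\bot|=W,\qquad |A\land B|=|A|\cup|B|,\qquad |A\lor B|=|A|\cap|B|,\\
|A\to B|=\begin{cases}\emptyset&\text{if }|B|\subseteq|A|,\\ |B|&\text{otherwise,}\end{cases}\\
|\forall x\,A(x)|=\bigcup_{d\in D}|A(d)|,\qquad |\exists x\,A(x)|=\bigcap_{d\in D}|A(d)|.
\end{gathered}\tag{1}
$$

Thus $\mathbf L^c(W)$ is the first-order Gödel logic of the complete chain $(\widehat W,\supseteq)$.

It will be convenient to speak about values in classical logic.

**Definition 2.2.** *Order terms* are built from expressions $P(\bar x)$ by the operators $\sup_x$ and $\inf_x$. *Order formulas* are built from inequalities $s\le t$ between order terms by $\neg,\land,\forall$. The other classical operators, and the relations $=$ and $<$, are abbreviations.

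A *$W$-structure* consists of a nonempty set $D$ and a map $D^n\to\widehat W$ for each $n$-ary letter under consideration. In it, $\sup$, $\inf$ and $\le$ mean union, intersection and inclusion, and the logical symbols are read classically. The structure is *proper* if some world belongs to all values of all these maps.

**Lemma 2.3.** *From an order sentence $\theta$ one can compute a sentence $F(\theta)$ with the following property. For all $W$ and $D$, some model on $W$ with constant domain $D$ refutes $F(\theta)$ iff $\theta$ holds in some proper $W$-structure with domain $D$.*

*Proof.* Take a new propositional letter $o$ and put

$$
\begin{gathered}
P(\bar x)^\circ=P(\bar x)\land o,\qquad(\sup\nolimits_xt)^\circ=\forall x\,t^\circ,\qquad(\inf\nolimits_xt)^\circ=\exists x\,t^\circ,\\
(s\le t)^\circ=(t^\circ\to s^\circ)\lor o,\qquad(\neg\eta)^\circ=\eta^\circ\to o.
\end{gathered}
$$

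The translation commutes with $\land$ and $\forall$. Let $F(\theta)$ be $\theta^\circ\to o$.

Consider a model with constant domain. If $|o|=\emptyset$, it does not refute $F(\theta)$. Otherwise the maps $\bar d\mapsto|P(\bar d)|\cup|o|$ form a proper structure. In this structure each term $t$ denotes $|t^\circ|$, which includes $|o|$. By (1) and induction, $|\eta^\circ|=\emptyset$ if $\eta$ is true in the structure, and $|\eta^\circ|=|o|$ if $\eta$ is false. Hence the model refutes $F(\theta)$ iff $\theta$ is true.

Every proper structure arises in this way. If $w$ belongs to all its values, use these as the values of the atoms and set $|o|=\{v:v\le w\}$. □

## 3. Relationships between the logics

Clearly $\mathbf L(W)\subseteq\mathbf L^c(W)$. Logics of different frames can be compared by the following standard fact.

**Proposition 3.1.** *If there is a nondecreasing surjection $f:W\to W'$, then $\mathbf L(W)\subseteq\mathbf L(W')$ and $\mathbf L^c(W)\subseteq\mathbf L^c(W')$.*

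*Proof.* Given a model on $W'$, give $w\in W$ the domain and the atomic facts of $f(w)$. The map $f$ sends $\{v:v\ge w\}$ onto $\{v':v'\ge f(w)\}$. By induction, $w$ and $f(w)$ force the same formulas. □

This suffices for counting the logics of countable frames. For constant domains the next theorem is due to [4, 5], and the counting argument we use comes from [4].

**Theorem 3.2.** *The countable frames $W$ determine exactly $\aleph_0$ logics $\mathbf L(W)$ and exactly $\aleph_0$ logics $\mathbf L^c(W)$.*

*Proof.* Finite frames of different sizes already have different propositional logics. For the upper bound we use a theorem of Landraitis [13] (see also [6]): in every infinite sequence of nonempty countable linear orders, some term has a nondecreasing surjection onto an earlier term.

Suppose that countable frames $W_\alpha$, $\alpha<\omega_1$, have distinct logics. Color a pair $\alpha<\beta$ red if $W_\beta$ has a nondecreasing surjection onto $W_\alpha$, and blue otherwise. No infinite set has all its pairs blue. By the Erdős–Dushnik–Miller theorem $\omega_1\to(\omega_1,\omega)^2$ [12], some uncountable set has all its pairs red. Proposition 3.1 now gives a strictly decreasing $\omega_1$-sequence of sets of sentences. This is impossible in a countable language. □

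## 4. Order-theoretic tools

We write $X^*$ for the reverse of a linear order $X$, and use $+$ and $\sum$ for ordered sums. An order is *scattered* if it contains no copy of $\mathbb Q$. A sum of scattered orders over a scattered index set is scattered. If $W$ is scattered, so is $\widehat W$: from a copy of $\mathbb Q$ in $\widehat W$ choose a densely ordered family of disjoint intervals $[X,Y]$ with $X\subsetneq Y$, and pick one world from each $Y\setminus X$.

**Definition 4.1.** A *gap* of $W$ is an initial segment $X\ne\emptyset,W$ such that $X$ has no last element and $W\setminus X$ has no first element. Its *character* is $(\kappa,\lambda)$, where $\kappa$ is the cofinality of $X$ and $\lambda$ is the coinitiality of $W\setminus X$. The directed graph $\Gamma(W)$ has the characters of the gaps of $W$ as edges, and the cardinals occurring in them as vertices.

For unary letters $P,Q$, let $\operatorname{Gap}(P,Q)$ be the order sentence

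$$\sup\nolimits_xP(x)=\inf\nolimits_xQ(x)\ \land\ \forall y\,\bigl(P(y)<\sup\nolimits_xP(x)<Q(y)\bigr).$$

If it holds, then $\sup_xP(x)$ is a gap. Its character consists of the cofinality of the range of $P$ and the coinitiality of the range of $Q$. Conversely, a gap of character $(\kappa,\lambda)$ is the union of a strictly increasing $\kappa$-sequence of nonempty initial segments, and the intersection of a strictly decreasing $\lambda$-sequence of initial segments.

Gaps which a refutation does not use can be removed.

**Lemma 4.2.** *Let a model on $W$ with constant domain refute $A$. Call a gap essential if it is the value of an instance of a subformula of $A$. Then $A\notin\mathbf L^c(W')$ for a frame $W'$ in which every gap has the character of an essential gap of $W$. If $W$ has a first and a last element, so does $W'$.*

*Proof.* Obtain $W'$ by inserting a new world $w_X$ between $X$ and $W\setminus X$ for each inessential gap $X$. Define $e:\widehat W\to\widehat{W'}$ by

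$$e(Y)=Y\cup\{w_X:X\subsetneq Y\}.$$

This is an order embedding with $e(\emptyset)=\emptyset$ and $e(W)=W'$. It preserves unions. It also preserves the intersection of a nonempty family, unless that intersection is an inessential gap. Give each atom $C$ the new value $e(|C|)$. By (1) and induction, every instance $C$ of a subformula of $A$ has new value $e(|C|)$. So $A$ is still refuted.

Let $Z$ be a gap of $W'$ and put $Y=Z\cap W$. Between any two new worlds there is an old one. Hence $Y$ is cofinal in $Z$, and $W\setminus Y$ is coinitial in $W'\setminus Z$. Thus $Y$ is a gap with the same character as $Z$. It is essential, since otherwise $w_Y$ could belong neither to $Z$ nor to its complement. □

We also need to change cofinalities. The next lemma belongs to Shelah's theory of cofinality quantifiers [15]. We give a direct proof of the form we use.

**Lemma 4.3.** *Let $\Phi$ be a sentence of classical first-order logic, possibly with equality and function symbols, which implies that $(K_1,<_1),\dots,(K_n,<_n)$ are nonempty linear orders without last elements. Call $\Phi$ separable if it has a model in which these orders have pairwise distinct cofinalities.*

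*(a) If $\Phi$ is separable and $\lambda_1,\dots,\lambda_n$ are infinite regular cardinals, not necessarily distinct, then $\Phi$ has a model with $\operatorname{cf}K_i=\lambda_i$ for all $i$.*

*(b) From $\Phi$ one can compute an r.e. theory which is consistent iff $\Phi$ is separable.*

*Proof.* Let $\Phi^s$ be a universal Skolem form of $\Phi$. Add constants $c^i_\alpha$ for $\alpha<\lambda_i$. The theory $\Sigma(\bar\lambda)$ consists of $\Phi^s$, the sentences $K_i(c^i_\alpha)$, and all sentences

$$K_i(t)\to t<_ic^i_\beta,\tag{2}$$

where $t$ is a closed term and $\beta>\alpha$ for every $\alpha$ such that $c^i_\alpha$ occurs in $t$.

In a model of $\Sigma(\bar\lambda)$, the values of the closed terms form a substructure satisfying $\Phi^s$. By (2), the sequence $(c^i_\alpha)_{\alpha<\lambda_i}$ is strictly increasing and cofinal in the order $K_i$ of this substructure. So if $\Sigma(\bar\lambda)$ is consistent, $\Phi$ has a model with $\operatorname{cf}K_i=\lambda_i$.

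Now suppose that $\Phi$ is separable. After renumbering, take a model of $\Phi^s$ with cofinalities $\kappa_1<\dots<\kappa_n$, and cofinal sets $C_i\subseteq K_i$ of size $\kappa_i$. We satisfy a given finite part of $\Sigma(\bar\lambda)$ by interpreting its constants $c^i_\beta$ in $C_i$. We treat $i=n,\dots,1$ in turn, and for each $i$ proceed by increasing $\beta$.

When $c^i_\beta$ is reached, finitely many terms $t$ must be bounded by it. Every constant in these terms either has been interpreted already, or will be interpreted in some $C_j$ with $j<i$. The terms therefore have fewer than $\kappa_i$ possible values. Choose $c^i_\beta\in C_i$ above all possible values which lie in $K_i$. By compactness $\Sigma(\bar\lambda)$ is consistent, and (a) follows.

Up to order preserving renaming of indices, the finite parts of $\Sigma(\bar\lambda)$ do not depend on $\bar\lambda$. Hence $\Sigma(\omega,\dots,\omega)$ is consistent iff $\Sigma(\aleph_1,\dots,\aleph_n)$ is. This proves (b). □

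## 5. Results on axiomatizability

In this section, $H$ and $H'$ are finite directed graphs with at least one edge and no isolated vertices. Loops are allowed, and vertex sets have the form $\{1,\dots,n\}$. We write $H\to H'$ if there is a homomorphism from $H$ to $H'$, i.e., a map of vertices which sends edges to edges.

**Lemma 5.1.** *For each $H$ there is an order sentence $\theta_H$ such that, for every frame $W$, we have $F(\theta_H)\notin\mathbf L^c(W)$ iff $H\to\Gamma(W)$.*

*Proof.* For each edge $e=(e_0,e_1)$ take unary letters $P_e,Q_e$. Write $x\preceq_{e,0}y$ for $P_e(x)\le P_e(y)$, and $x\preceq_{e,1}y$ for $Q_e(y)\le Q_e(x)$. Let $\theta_H$ be the conjunction of all sentences $\operatorname{Gap}(P_e,Q_e)$ and all sentences

$$\forall x\forall y\,(x\preceq_{e,i}y\leftrightarrow x\preceq_{f,j}y)\qquad\text{with }e_i=f_j.$$

Suppose that $\theta_H$ holds in a $W$-structure. For each vertex $u$, the preorders $\preceq_{e,i}$ with $e_i=u$ coincide. Let $h(u)$ be their cofinality. The gap $\sup_xP_e(x)$ has character $(h(e_0),h(e_1))$, so $h$ is a homomorphism to $\Gamma(W)$.

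Conversely, let $h$ be such a homomorphism. Choose a set $D$ with surjections $r_u:D\to h(u)$. For each edge $e$, choose a gap of character $(h(e_0),h(e_1))$. Approach it from below and above by strictly monotone sequences $(X^e_\alpha)_{\alpha<h(e_0)}$ and $(Y^e_\beta)_{\beta<h(e_1)}$ of nonempty initial segments. Set

$$P_e(d)=X^e_{r_{e_0}(d)},\qquad Q_e(d)=Y^e_{r_{e_1}(d)}.$$

This structure satisfies $\theta_H$. It is proper because the finitely many $X^e_0$ have a common element. Now apply Lemma 2.3. □

**Definition 5.2.** Let $\mathcal K_H$ be the class of frames which have a first and a last element, and in which every gap has character $(\aleph_i,\aleph_j)$ for some edge $(i,j)$ of $H$. Put $\Lambda_H=\bigcap_{W\in\mathcal K_H}\mathbf L^c(W)$.

**Theorem 5.3.** *(a) $\Lambda_H=\mathbf L^c(V_H)$ for a single frame $V_H$.*

*(b) $\Lambda_H$ is axiomatizable.*

*(c) $\Lambda_{H'}\subseteq\Lambda_H$ iff $H\to H'$.*

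*Proof.* (a) Enumerate the sentences outside $\Lambda_H$, and choose $W_k\in\mathcal K_H$ on which the $k$-th is refuted with constant domain. Put $V_H=(\sum_{k<\omega}W_k)+1$. Since the summands have endpoints, the sum creates no further gaps, so $V_H\in\mathcal K_H$. For the same reason, $V_H$ has a nondecreasing surjection onto each $W_k$. Apply Proposition 3.1.

(b) Regard a model with constant domain as a classical structure, with unary predicates for $W$ and $D$, the order of $W$, and a relation $w\Vdash P(\bar d)$ for each letter $P$. Forcing of any fixed formula is first-order definable in it. Given a sentence $A$, add orders $K_1,\dots,K_n$, and function symbols $f_B,g_B$ for each subformula $B$ of $A$. We can compute a classical sentence $\Phi_{A,H}$ which says:

- the structure is a model with constant domain refuting $A$, on a frame with first and last elements;
- the $K_i$ are nonempty linear orders without last elements;
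- whenever $|B(\bar d)|$ is a gap, there is an edge $(i,j)$ of $H$ such that $f_B(\bar d,\cdot)$ is a strictly increasing cofinal map $K_i\to|B(\bar d)|$, and $g_B(\bar d,\cdot)$ is a strictly decreasing coinitial map $K_j\to W\setminus|B(\bar d)|$.

If $A\notin\Lambda_H$, a refutation on a frame in $\mathcal K_H$ yields a model of $\Phi_{A,H}$ with $K_i=\omega_i$. So $\Phi_{A,H}$ is separable.

Conversely, suppose that $\Phi_{A,H}$ is separable and that $h$ is a homomorphism from $H$ to $H'$. By Lemma 4.3(a), $\Phi_{A,H}$ has a model with $\operatorname{cf}K_i=\aleph_{h(i)}$. Its essential gaps have characters $(\aleph_{h(i)},\aleph_{h(j)})$ with $(i,j)$ an edge of $H$. By Lemma 4.2, $A\notin\Lambda_{H'}$.

Taking $h$ to be the identity, we see that $A\in\Lambda_H$ iff $\Phi_{A,H}$ is not separable. This condition is r.e. by Lemma 4.3(b).

(c) The argument just given shows that $H\to H'$ implies $\Lambda_{H'}\subseteq\Lambda_H$. Assume, conversely, that this inclusion holds. The sum of the orders $\omega_i+\omega_j^*$, over the edges $(i,j)$ of $H$, belongs to $\mathcal K_H$. By Lemma 5.1, $F(\theta_H)\notin\Lambda_H$, and hence $F(\theta_H)\notin\mathbf L^c(W)$ for some $W\in\mathcal K_{H'}$. By Lemma 5.1 again, $H\to\Gamma(W)\to H'$. □

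**Corollary 5.4.** *Every countable partial order embeds into the set of axiomatizable logics $\mathbf L^c(W)$, ordered by inclusion.*

*Proof.* Every countable partial order embeds into the homomorphism order of finite directed graphs (a theorem of Hedrlín; see [11]). Apply this to the reverse of the given order, with a new least element adjoined. The graphs assigned to the original elements then have edges, and deleting their isolated vertices does not affect the existence of homomorphisms. Now use Theorem 5.3. □

## 6. Results on the number of logics

In a frame of cardinality $\aleph_1$ only four characters are possible, so $\Gamma(W)$ carries little information. We shall instead distinguish gaps by stationary sets. Using these as invariants of linear orders is a classical technique; see, e.g., [3]. Recall that a subset of $\omega_1$ is *stationary* if it meets every club (closed unbounded set). The set $\Omega$ of nonzero countable limit ordinals contains infinitely many disjoint stationary sets [12].

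In this section graphs are nonempty, undirected and loopless. The graph $G$ is finite, and the vertex set of $H$ is a subset of $\omega$.

Choose disjoint stationary sets $\Omega_s\subseteq\Omega$, one for each set $s$ of one or two vertices of $H$ which is not an edge. Put $T_h=\bigcup_{s\ni h}\Omega_s$. For all vertices $h,k$, including $h=k$,

$$T_h\cap T_k\text{ is empty if }hk\text{ is an edge, and stationary otherwise.}\tag{3}$$

**Definition 6.1.** For $\alpha<\omega_1$, let $X^h_\alpha$ be a copy of $\omega^*$ if $\alpha\in\Omega\setminus T_h$, and a single point otherwise. Let $X^h=\sum_{\alpha<\omega_1}X^h_\alpha$, and let $Y^h$ be a copy of $\omega_1^*$. Put

$$M_H=1+\sum_{h\in H}(X^h+Y^h),\qquad W_H=\omega_1+(\omega^2)^*+M_H+\omega.$$

The frame $W_H$ is scattered and has cardinality $\aleph_1$. Inspection of the summands shows that it has exactly the following gaps:

- the *initial* gap, after the first summand $\omega_1$, of character $(\omega_1,\omega)$;
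- the *small* gaps, immediately before the blocks $X^h_\alpha$ of type $\omega^*$, of character $(\omega,\omega)$;
- the *large* gaps, between $X^h$ and $Y^h$, of character $(\omega_1,\omega_1)$.

We write $a^h_\alpha$ for the set of worlds before $X^h_\alpha$, in $M_H$ or in $W_H$ according to context.

For each vertex $u$ of $G$ take unary letters $P_u,Q_u$ and binary letters $R_u,S_u$. Fix a vertex $u_0$. Write $x\preceq y$ for $P_{u_0}(x)\le P_{u_0}(y)$, and $\prec$ for its strict part. Let $\operatorname{Lim}(x)$ say that $x$ has $\prec$-predecessors, but no greatest one. Let $C_u(x)$ be

$$
\begin{aligned}
&\sup\nolimits_yR_u(x,y)=P_u(x)=\inf\nolimits_yS_u(x,y)\ \land\ \forall y\,\bigl(P_u(x)<S_u(x,y)\bigr)\\
&\qquad\land\ \forall y\,\exists z\,\bigl(z\prec x\land R_u(x,y)\le P_u(z)\bigr).
\end{aligned}
$$

The order sentence $\sigma_G$ is the conjunction of the following statements.

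- **(G1)** $\operatorname{Gap}(P_u,Q_u)$, for each vertex $u$.
- **(G2)** For each vertex $u$ and all $x,y$: $x\preceq y$ iff $P_u(x)\le P_u(y)$ iff $Q_u(y)\le Q_u(x)$.
- **(G3)** $\forall x\,\exists y\,(x\prec y\land\operatorname{Lim}(y))$.
- **(G4)** $\forall x\,(\operatorname{Lim}(x)\to C_u(x)\lor C_v(x))$, for each edge $uv$.

Given (G2), the formula $C_u(x)$ implies that $P_u(x)=\bigcup_{z\prec x}P_u(z)$, and that the complement of this segment has no first element.

**Lemma 6.2.** *(a) If $G\to H$, then $\sigma_G$ holds in a proper $M_H$-structure with domain $\omega_1$.*

*(b) If $\sigma_G$ holds in a $W_H$-structure, then $G\to H$.*

*Proof.* (a) Let $f$ be a homomorphism. Put $P_u(\alpha)=a^{f(u)}_\alpha$. Let $Q_u(\alpha)$ be the initial segment whose last element is the $\alpha$-th element of $Y^{f(u)}$, counted from the top. Then $\preceq$ is the usual order of $\omega_1$, and (G1)–(G3) hold.

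For $\alpha\in\Omega\setminus T_{f(u)}$, let $R_u(\alpha,\cdot)$ enumerate the segments $P_u(\beta)$ with $\beta<\alpha$, and let $S_u(\alpha,\cdot)$ enumerate the segments with last element in $X^{f(u)}_\alpha$, with repetitions. Then $C_u(\alpha)$ holds. Let all remaining values be $M_H$. If $uv$ is an edge, then $T_{f(u)}\cap T_{f(v)}=\emptyset$ by (3), so (G4) holds. All values contain the first world of $M_H$.

(b) Let $K$ be the linear order obtained from the preorder $\preceq$ by identifying equivalent elements. By (G2), each $P_u$ is strictly increasing on $K$ and each $Q_u$ is strictly decreasing.

The gap $\sup_xP_u(x)$ has character $(\operatorname{cf}K,\operatorname{cf}K)$, so it is not the initial gap. Suppose it is small. On a final segment of $K$, the values of $Q_u$ then have their last elements in one block of type $\omega^*$. That final segment embeds into $\omega$, contrary to (G3). Hence the gap is the large gap belonging to some vertex $f(u)$ of $H$.

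On a final segment of $K$, the values of $Q_{u_0}$ have their last elements in $Y^{f(u_0)}$, and these elements are coinitial there. This final segment thus has type $\omega_1$. Enumerate it increasingly as $(k_\xi)_{\xi<\omega_1}$. For each $u$, the sequences

$$\delta\mapsto\bigcup_{\xi<\delta}P_u(k_\xi)\qquad\text{and}\qquad\delta\mapsto a^{f(u)}_\delta$$

are increasing and continuous, and approach the same gap from below. They therefore agree on a club. Let $C$ be the intersection of these finitely many clubs.

Suppose that $uv$ is an edge of $G$ and $f(u)f(v)$ is not an edge of $H$. By (3), there is $\delta\in C\cap T_{f(u)}\cap T_{f(v)}$. We have $\operatorname{Lim}(k_\delta)$, so by (G4) we may assume $C_u(k_\delta)$. Then $P_u(k_\delta)=a^{f(u)}_\delta$, and the complement of this segment has no first element. But $\delta\in T_{f(u)}$, so $X^{f(u)}_\delta$ is a single point. This contradiction shows that $f$ is a homomorphism. □

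To treat expanding domains as well, we use the outer summands of $W_H$ to make the domains stop growing.

For a sentence $B$ and a new propositional letter $q$, let $B^q$ be Friedman's translation of $B$: replace $\bot$ by $q$, and every other atom $C$ by $C\lor q$. By induction, a world which forces $q$ forces $B^q$. A world which does not force $q$ forces $B^q$ iff it forces $B$ in the submodel of worlds not forcing $q$.

**Lemma 6.3.** *From a sentence $B$ one can compute a sentence $B^\sharp$ such that, for every $H$:*

*(a) if $B$ is refuted on $M_H$ with constant domain $\omega_1$, then $B^\sharp\notin\mathbf L^c(W_H)$;*

*(b) if $B^\sharp\notin\mathbf L(W_H)$, then $B\notin\mathbf L^c(I)$ for some nonempty convex subset $I$ of $W_H$.*

*Proof.* All auxiliary letters below are new. We first describe a classical sentence $\Psi$ in the letters $\sqsubseteq,N,E,J$. Write $x\approx y$ for $x\sqsubseteq y\land y\sqsubseteq x$, and $\sqsubset$ for the strict part of $\sqsubseteq$. The variables $m,n$ are relativized to the unary predicate $N$. The sentence $\Psi$ says:

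- **(Ψ1)** $\sqsubseteq$ is a total preorder, and $\approx$ is a congruence for $N,E,J$.
- **(Ψ2)** Modulo $\approx$, the set $N$ has a least element and no greatest one, and each of its other elements has an immediate predecessor in $N$.
- **(Ψ3)** For each $x$, the relation $E(x,\cdot,\cdot)$ is, modulo $\approx$, the graph of a function from $N$ onto $\{y:y\sqsubseteq x\}$.
- **(Ψ4)** $J(x,y,n)$ implies $N(x)$, $N(y)$ and $x\sqsubset y$. For each $n$ there are $x,y$ with $J(x,y,n)$. If $J(x,y,n)$ and $m\sqsubset n$, there is $z$ with $J(x,z,m)$ and $J(z,y,m)$.

It has a model on $\omega_1$ with the usual order, with $N=\omega$, and with $J(x,y,n)$ meaning $x+2^n\le y<\omega$.

Write $\Psi$ using only $\neg,\land,\exists$. Arrange that its subformulas include an atom with distinct variables for each of its four letters, and formulas expressing "least in $N$" and "immediate predecessor in $N$".

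Take unary letters $P,U$, a binary letter $Q$, and propositional letters $p,q$. Let $\bar m,\bar n$ range over pairs from $N$, ordered lexicographically. Let $\Xi$ be the conjunction of $\Psi$ with the universal closures of the following formulas.

- **(Ξ1)** $\psi\lor\neg\psi$, for each subformula $\psi$ of $\Psi$.
- **(Ξ2)** $(\bar x\approx\bar y\land Z(\bar x))\to Z(\bar y)$, where $Z$ is $P$, $Q$, $U$ or a letter of $B$.
- **(Ξ3)** $n\sqsubset m\to((U(n)\to U(m))\to q)$.
- **(Ξ4)** $p\leftrightarrow\forall x\,P(x)$, and $(P(x)\to p)\to p$.
- **(Ξ5)** $p\leftrightarrow\exists\bar n\,Q(\bar n)$, and $\bar n<_{\rm lex}\bar m\to((Q(\bar m)\to Q(\bar n))\to p)$.

Define

$$B^\sharp\ =\ \Xi\to\bigl(p\lor(p\to B^q)\bigr).$$

(a) Extend the given model to $W_H$, making the atoms of $B$ false before $M_H$ and true after $M_H$. At every world interpret $\sqsubseteq,N,E,J$ by the model of $\Psi$ described above. Force $p$ exactly after the initial $\omega_1$, and $q$ exactly on the final $\omega$. Further, force

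- $P(\alpha)$ exactly above the world $\alpha$ of the initial $\omega_1$;
- $Q(n,m)$ exactly from the $(\omega\cdot n+m)$-th world of $(\omega^2)^*$, counted from the top, onwards;
- $U(n)$ exactly from the $n$-th world of the final $\omega$ onwards.

Other instances of $Q$ and $U$ are forced nowhere.

For $n<m$, the implication $U(n)\to U(m)$ fails at every world not forcing $q$. The implications $P(\alpha)\to p$, and $Q(\bar m)\to Q(\bar n)$ for $\bar n<_{\rm lex}\bar m$, fail at every world not forcing $p$. The other conjuncts of $\Xi$ are immediate. So the first world forces $\Xi$ but not $p$. Some world of $M_H$ forces $p$ but not $B^q$. Thus $B^\sharp$ is refuted.

(b) Take a model on $W_H$ and worlds $r<w_0$ such that $r\Vdash\Xi$, $r\nVdash p$, $w_0\Vdash p$ and $w_0\nVdash B^q$. We use only the part of the model from $r$ onwards. The convex set $R=\{w\ge r:w\nVdash q\}$ contains $r$ and $w_0$.

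The atoms forced at $w$ make $D_w$ a classical structure. By (Ξ1) and induction, $w$ forces an instance of a subformula of $\Psi$ iff it is true in $D_w$. Its truth value is the same at all later worlds, since $w$ forces either it or its negation. In particular, every $D_w$ satisfies $\Psi$. By (Ψ1) and (Ξ2), we may factor the domains by $\approx$ and assume that $\approx$ is the identity.

*Step 1. The extension $N_w$ of $N$ has type $\omega$ and is the same for all $w\in R$.*

Let $w\in R$. If $n\sqsubset m$ in $N_w$, then by (Ξ3) some $v\ge w$ forces $U(n)$ but not $U(m)$. So $n\mapsto\{v\ge w:v\nVdash U(n)\}$ embeds $N_w$ into the initial segments of a scattered order. Hence $N_w$ is scattered.

We now use the subdivision argument of [1, Theorem 6.1]. Suppose that $n_0\sqsupset n_1\sqsupset\cdots$ in $N_w$. Start with a pair satisfying $J(x,y,n_0)$. Given a finite set whose consecutive elements satisfy $J(\cdot,\cdot,n_k)$, use (Ψ4) to insert a point between each two consecutive elements, so that consecutive elements now satisfy $J(\cdot,\cdot,n_{k+1})$. The union of these finite sets is densely ordered, a contradiction.

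Thus $N_w$ is well-ordered, and by (Ψ2) it has type $\omega$. The least element and the immediate predecessor relation are preserved from $N_r$ to $N_w$. Therefore $N_w=N_r$.

*Step 2. The set $X$ of worlds of $W_H$ not forcing $p$ has no last element, and its cofinality is at most the cardinality of $D_{w_0}$.*

Let $D'$ be the union of the $D_w$ with $r\le w\in X$. Then $D'\subseteq D_{w_0}$. By the second formula of (Ξ4), each $d\in D'$ has a world $w_d\in X$, $w_d\ge r$, which forces $P(d)$. Suppose that some $w\in X$ is an upper bound of all the $w_d$. Worlds outside $X$ force $\forall x\,P(x)$, so $w$ forces it too. Then $w\Vdash p$, a contradiction. So the $w_d$ have no upper bound in $X$, which proves both claims.

*Step 3. $X$ is the initial gap, and $D_{w_0}$ is uncountable.*

For $\bar n\in N_r^2$, let $O_{\bar n}$ be the set of worlds $w\ge r$ forcing $Q(\bar n)$. By (Ξ5), these are final segments disjoint from $X$, and they form a strictly increasing sequence of type $\omega^2$. By (Ξ5) and Step 1, their union contains $R\setminus X$. This set contains $w_0$ and all earlier worlds outside $X$, so the union is all of $W_H\setminus X$.

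Hence $X$ is a gap whose complement has a coinitial subset of type $(\omega^2)^*$. The complement of a large gap has uncountable coinitiality, and that of a small gap begins with a block of type $\omega^*$. So $X$ is the initial gap. Its cofinality is $\omega_1$, and Step 2 shows that $D_{w_0}$ is uncountable.

*Step 4. The domain is constant on $I=\{w\in R:w\ge w_0\}$.*

Let $w\in I$ and $y\in D_w$. By (Ψ3) and Step 1, $y$ has only countably many $\sqsubseteq$-predecessors in $D_w$. By Step 3 there is thus an $x\in D_{w_0}$ with $y\sqsubseteq x$. Then $E(x,n,y)$ holds for some $n\in N_w=N_{w_0}$. By (Ψ3) in $D_{w_0}$, there is $y'\in D_{w_0}$ with $E(x,n,y')$. This remains true in $D_w$, so $y=y'\in D_{w_0}$.

Since $w_0\nVdash B^q$, the restriction of the model to $I$ refutes $B$. By Step 4 it has constant domain. □

**Theorem 6.4.** *Let $A_G=F(\sigma_G)^\sharp$. The following are equivalent: (i) $G\to H$; (ii) $A_G\notin\mathbf L^c(W_H)$; (iii) $A_G\notin\mathbf L(W_H)$.*

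*Proof.* Lemmas 6.2(a), 2.3 and 6.3(a) show that (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii). By Lemmas 6.3(b) and 2.3, $\sigma_G$ holds in an $I$-structure for some convex $I\subseteq W_H$. Add to each value all worlds of $W_H$ which precede $I$. This operation is an order embedding of $\widehat I$ into $\widehat{W_H}$ which preserves unions and intersections of nonempty families. So $\sigma_G$ holds in a $W_H$-structure, and (i) follows from Lemma 6.2(b). □

We can now complete the count.

**Theorem 6.5.** *With constant domains, and likewise with expanding domains, the countable linear frames determine exactly $\aleph_0$ predicate logics, and all linear frames together determine exactly $2^{\aleph_0}$. There are $2^{\aleph_0}$ scattered frames of cardinality $\aleph_1$ whose logics are pairwise incomparable in both semantics.*

*Proof.* The countable case is Theorem 3.2, and there are only $2^{\aleph_0}$ sets of sentences. It remains to prove the last assertion.

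By a theorem of Erdős [9], for each $k$ there is a finite graph whose girth and chromatic number both exceed $k$. Choose connected finite graphs $G_0,G_1,\dots$ with strictly increasing chromatic numbers, all at least $3$, such that the girth of $G_n$ exceeds the number of vertices of each earlier $G_m$. For $m<n$, there is no homomorphism $G_n\to G_m$ because of the chromatic numbers. There is no homomorphism $G_m\to G_n$ either, since the image of an odd cycle contains an odd cycle which is no longer.

For nonempty $S\subseteq\omega$, let $H(S)$ be the disjoint union of the $G_n$ with $n\in S$. By connectedness, $G_n\to H(S)$ iff $n\in S$. Theorem 6.4 gives

$$n\in S\iff A_{G_n}\notin\mathbf L^c(W_{H(S)})\iff A_{G_n}\notin\mathbf L(W_{H(S)}).\tag{4}$$

Let $S$ range over the sets which contain exactly one of $2k$ and $2k+1$ for each $k$. These $2^{\aleph_0}$ sets are pairwise incomparable under inclusion. By (4), so are the corresponding logics. □

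## 7. Conclusion

The countability theorem of [4, 5] does not depend on constant domains, but its restriction on the size of the frames cannot be relaxed. The chains $\widehat{W_H}$ are complete, scattered and of cardinality $\aleph_1$. Hence there are continuum many first-order Gödel logics over such chains, whatever the size of the continuum. The graphs $G_n$ can be found by effective search, so (4) also shows that every set of natural numbers is many-one reducible to one of these logics.

By Theorem 5.3, the axiomatizable constant domain logics of linear frames contain a reversed copy of the homomorphism order of finite directed graphs. We have not classified all frames with an axiomatizable logic, and our enumeration of $\Lambda_H$ passes through classical logic. It would be of interest to find natural Hilbert calculi for the logics $\Lambda_H$, and to determine for which $H$ finitely many schemata suffice.
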